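# Sharp bounds on the geometric phase of open curves, and the exact brachistophase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chryssomalakos *et al.* related the Taylor coefficients of the geometric phase to the covariant derivatives of a curve of quantum states. They also asked which normalized time-independent hamiltonian maximizes the phase after time $\tau$, and solved this *brachistophase* problem to order $\tau^3$. We solve it exactly, for every $\tau$ and in every dimension. For $\tau<\pi/2$ the maximum is $\theta-\sin\theta\cos\theta$, where $\cos^2\theta=\tau\cot\tau$, and we find all maximizers. For $\tau>\pi/2$ every phase can be reached. The same sharp bound holds for every eigenphase of the non-abelian holonomy of an evolving subspace, and for the Uhlmann and interferometric phases of mixed states. We also express the phase exactly in terms of the acceleration, and find the largest phase of a curve of given length and bounded curvature.

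## I. Introduction

The geometric phase was identified by Berry for adiabatic cycles [2] and was soon freed from adiabaticity [3] and cyclicity [4,5]. It has non-abelian versions, for closed [6,7] and open [8] curves of subspaces, and versions for mixed states [9–11]. Mukunda and Simon showed that it vanishes along geodesics shorter than $\pi/2$ [5], so a short curve must accelerate in order to acquire a phase. Chryssomalakos *et al.* [1] made this quantitative at the starting point of the curve: the third derivative of the phase is the symplectic area spanned by acceleration and velocity. They then posed the brachistophase problem and solved its cubic truncation, leaving higher orders as a problem that probably required numerical methods.

Much more is known about closed curves. The isoholonomic inequality, which goes back to Montgomery [12], bounds the length of a loop in terms of its holonomy. Hörnedal and Sönnerborn [13] obtained tight bounds on the time needed to generate a cyclic phase, and Sönnerborn extended the approach to subspaces and isospectral mixed states [14]. Impens and Guéry-Odelin [15] bound non-abelian holonomies by curvature fluxes. These results do not settle the brachistophase problem. A bound using only the length of an open curve must allow phases of order $\tau^2$, whereas a constant hamiltonian produces at most order $\tau^3$.

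We show that, for $0<\tau\le\pi/2$, the problem is governed by the function

$$\Phi(\tau)=\theta-\sin\theta\cos\theta,\qquad \cos^2\theta=\tau\cot\tau,\quad 0<\theta\le\pi/2. \tag{1}$$

It increases strictly from $0$ to $\pi/2$. It is the exact optimum for pure states (Theorem 2). It remains the optimum for subspaces of any dimension (Theorem 3), where the reduction to two levels used for pure states is no longer available, and it bounds the phases of mixed states (Theorem 4). On the kinematic side, we turn the third-derivative formula of [1] into a sharp inequality for curves of finite length (Theorem 1).

Section II fixes notation. Section III treats general curves, Sec. IV solves the brachistophase problem, and Sec. V deals with subspaces and mixed states. Section VI summarizes, and the Appendix proves two scalar inequalities.

## II. Mathematical preliminaries

### A. Lifts, amplitudes and sectors

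Let $\mathbb P$ be the space of pure states of $\mathbb C^{n+1}$, $n\ge1$. Tangent vectors at a unit vector $\psi$ are identified with vectors orthogonal to $\psi$. The Fubini–Study metric and symplectic form are $g=\operatorname{Re}\langle\cdot|\cdot\rangle$ and $\omega=\operatorname{Im}\langle\cdot|\cdot\rangle$.

A curve in $\mathbb P$ has a horizontal lift $\psi_t$, with $\langle\psi|\dot\psi\rangle=0$. Its *amplitude* and geometric phase are

$$z=\langle\psi_0|\psi_\tau\rangle,\qquad \varphi=\arg z\in(-\pi,\pi],$$

the latter being defined when $z\neq0$. For a Schrödinger curve with constant hamiltonian $H$,

$$z=e^{i\tau\langle H\rangle}\langle\psi|e^{-i\tau H}|\psi\rangle. \tag{2}$$

For $0<\phi\le\pi/2$, the inequalities

$$\operatorname{Im}(e^{i\phi}z)\ge0\ge\operatorname{Im}(e^{-i\phi}z)$$

define a convex sector $\Sigma(\phi)$. Its nonzero points are those with $|\arg z|\le\phi$.

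### B. Two-level evolutions

For $|b|\le 1$, take $\psi=(1,0)^T$ and

$$H_b=\begin{pmatrix}-b&\sqrt{1-b^2}\\ \sqrt{1-b^2}&b\end{pmatrix}.$$

The eigenvalues $\mp1$ are occupied with probabilities $(1\pm b)/2$, and

$$z=e^{-ib\tau}(\cos\tau+ib\sin\tau). \tag{3}$$

For $0<\tau<\pi/2$ the phase is

$$F(b,\tau)=\arctan(b\tan\tau)-b\tau. \tag{4}$$

This function is odd in $b$, strictly concave on $[0,1]$, and zero at $b=0,1$. Hence $0<F<\pi/2$ for $0<b<1$. At $\tau=\pi/2$ and $b>0$, the phase is $F(b,\pi/2)=(1-b)\pi/2$.

## III. Geometric phase and acceleration of curves in $\mathbb P$

### A. An exact formula for the amplitude

Consider a $C^2$ curve parametrized by arclength, $0\le t\le L<\pi/2$. Its endpoints are not orthogonal, so $z\ne0$. The velocity is $v=\dot\psi$ and the covariant acceleration is $\alpha=\ddot\psi+\psi$, whose norm is the curvature. With $\kappa=\omega(\alpha,v)$ we have

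$$\langle\psi|\alpha\rangle=0,\qquad \langle v|\alpha\rangle=-i\kappa .$$

We compare this curve with a circle. Fix $\lambda\ge0$ and put

$$\nu=\sqrt{1+\lambda^2},\qquad C_t=\cos\nu t,\qquad S_t=\frac{\sin\nu t}{\nu},\qquad N_t=S_tS_{L-t}.$$

The orbit of $\nu H_{\lambda/\nu}$ has unit speed and satisfies $\alpha=-2i\lambda v$. We call it, in either orientation, the *holomorphic circle* of curvature $2\lambda$. By (3), its amplitude is

$$z_\circ=e^{-i\lambda L}(C_L+i\lambda S_L).$$

For the general curve, define

$$u=e^{i\lambda t}\psi,\qquad f=\ddot u+\nu^2u=e^{i\lambda t}(\alpha+2i\lambda v),\qquad \epsilon=2\lambda-\kappa .$$

Direct substitution gives

$$\langle u|f\rangle=0,\qquad \langle\dot u|f\rangle=i\epsilon,\qquad \|f\|^2=\|\alpha\|^2-4\lambda^2+4\lambda\epsilon. \tag{5}$$

Let $p_t=\int_0^tS_{t'}f_{t'}\,dt'$. Variation of constants, backwards and forwards, yields

$$u_0=C_tu_t-S_t\dot u_t+p_t,\qquad u_L=C_Lu_0+S_L\dot u_0+\int_0^LS_{L-t}f_t\,dt .$$

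The first identity and (5) give $\langle u_0|f_t\rangle=-iS_t\epsilon_t+\langle p_t|f_t\rangle$. Taking the inner product of $u_0$ with the second, and using $\langle u_0|\dot u_0\rangle=i\lambda$, we obtain

$$e^{i\lambda L}(z-z_\circ)=-i\int_0^LN\epsilon\,dt+I,\qquad I=\int_0^LS_{L-t}\langle p_t|f_t\rangle\,dt. \tag{6}$$

**Example 1 (derivatives of the phase).** For $\lambda=0$, Eq. (6) reads

$$z=\cos L+i\int_0^L\sin t\,\sin(L-t)\,\omega(\alpha_t,v_t)\,dt+\iint_{0<t'<t<L}\sin t'\,\sin(L-t)\,\langle\alpha_{t'}|\alpha_t\rangle\,dt'\,dt .$$

For a smooth curve, let $\beta$ and $\gamma$ be the first two covariant derivatives of $\alpha$. Expanding in $L$ gives

$$\varphi^{(3)}_0=\omega(\alpha,v),\qquad \varphi^{(4)}_0=2\omega(\beta,v),\qquad \varphi^{(5)}_0=3\omega(\gamma,v)+2\omega(\beta,\alpha)+8\omega(\alpha,v).$$

These agree with [1], except that the last coefficient is given there as 12. The holomorphic circle of curvature $K$ confirms the value 8: by (4), its phase is $KL^3/6+(8K-K^3)L^5/120+\cdots$. □

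### B. The curves of maximal phase

Now take $\lambda>0$ with $\nu L\le\pi/2$, and put $h=p_t/S_t$, so that $I=\int_0^L N\langle h|f\rangle\,dt$. We have $\dot p=S_tf$ and $\partial_t(S_{L-t}/S_t)=-S_L/S_t^2$. An integration by parts, with no boundary terms because $p_t=O(t^2)$ and $S_0=0$, gives

$$\operatorname{Re}I=\frac12\int_0^L\frac{S_{L-t}}{S_t}\,\partial_t\|p\|^2\,dt=\frac{S_L}{2}\int_0^L\|h\|^2dt .$$

Multiplying (6) by $C_L-i\lambda S_L$ and taking imaginary parts,

$$-\operatorname{Im}(\bar z_\circ z)=C_L\int_0^LN\big(\epsilon-\operatorname{Im}\langle h|f\rangle\big)dt+\frac{\lambda S_L^2}{2}\int_0^L\|h\|^2dt .$$

We eliminate $\epsilon$ with (5) and complete the square:

$$\begin{aligned}-\operatorname{Im}(\bar z_\circ z)={}&\frac{C_L}{4\lambda}\int_0^LN\Big(4\lambda^2-\|\alpha\|^2+\|f-2i\lambda h\|^2\Big)dt\\&+\lambda\int_0^L\Big(\tfrac12S_L^2-C_LN\Big)\|h\|^2dt .\end{aligned} \tag{7}$$

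The weight in the second integral is at least $S_{L/2}^2>0$, because $0\le N\le S_{L/2}^2$, $C_L\ge0$ and $\frac12S_L^2=(1+C_L)S_{L/2}^2$. The first term is nonnegative if $\|\alpha\|\le2\lambda$. It vanishes for every curve if $\nu L=\pi/2$.

In either case $\operatorname{Im}(\bar z_\circ z)\le0$. Equality forces $h=0$, hence $f=0$, so that the curve is the circle itself. The complex conjugate curve has the same curvature and has amplitude $\bar z$. Applying the inequality to it as well gives $z\in\Sigma(\arg z_\circ)$. We have proved the following.

**Theorem 1.** *Let a $C^2$ unit-speed curve in $\mathbb P$ have length $0<L<\pi/2$ and curvature at most $K>0$. Put $\lambda_*=\sqrt{\pi^2/(4L^2)-1}$, $\lambda=\min(K/2,\lambda_*)$ and $\nu=\sqrt{1+\lambda^2}$. Then*

$$|\varphi|\le\begin{cases}\arctan\!\big(\tfrac\lambda\nu\tan\nu L\big)-\lambda L,& K<2\lambda_*,\\[3pt] \tfrac\pi2-\sqrt{\tfrac{\pi^2}{4}-L^2},&K\ge2\lambda_*.\end{cases} \tag{8}$$

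*Equality holds exactly for arcs of holomorphic circles of curvature $2\lambda$.*

As $K\to0$ we recover the result of Mukunda and Simon. As $L\to0$ the bound behaves as $KL^3/6$, in accordance with [1]. The theorem is an analogue, for the phase, of Schur's comparison theorem for chord lengths.

Only the first branch of (8) is essentially new. The second also follows from the inequality $\text{length}^2\ge\phi(2\pi-\phi)$ for loops of phase $\phi\in[0,2\pi)$ [12,13]. Reflect the curve by an antiunitary map fixing $\psi_0$ and $e^{-i\varphi}\psi_L$. The curve and its reversed image form a loop of length $2L$ and phase $2\varphi$, so $L^2\ge|\varphi|(\pi-|\varphi|)$. By continuity along the curve, $|\varphi|$ cannot reach $\pi/2$, and the second branch follows. This argument applies to any piecewise $C^1$ curve.

## IV. The brachistophase

### A. Statement of the problem

Given $\psi$ and $\tau$, the problem of [1] is to maximize $|\varphi|$ over time-independent hamiltonians with

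$$\operatorname{Tr}H=0,\qquad \tfrac12\operatorname{Tr}H^2=1. \tag{9}$$

We work in a larger class, and call $H$ *admissible* if $E_{\max}-E_{\min}\le2$. The constraints (9) imply admissibility, since

$$(E_{\max}-E_{\min})^2\le2(E_{\max}^2+E_{\min}^2)\le4 .$$

Equality holds throughout only for the spectrum $(1,-1,0,\dots,0)$. A shift of $H$ by a constant leaves (2) unchanged, so we may assume that an admissible $H$ has spectrum in $[-1,1]$.

### B. Two levels

Let $0<\tau<\pi/2$. By Sec. II B, $F(\cdot,\tau)$ has a unique maximum on $[-1,1]$, located in $(0,1)$. Put $\tan\theta=b\tan\tau$. The condition $\partial_bF=0$ becomes $\cos^2\theta=\tau\cot\tau$, so the maximum is $\Phi(\tau)$, attained at

$$b_\tau=\frac{\sin\theta\cos\theta}{\tau}. \tag{10}$$

### C. Any number of levels

We split the energy distribution into two-point distributions. This is a classical device for moment problems [16]; see [17] for a bound on the distance from 1 of quantities like (2).

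Let $\psi$ occupy the distinct energies $E_j$ with probabilities $p_j>0$. Put $x_j=-\tau E_j\in[-\tau,\tau]$ and $\vartheta=\arg\sum_jp_je^{ix_j}\in[-\tau,\tau]$. Then

$$\varphi=\vartheta-\sum_jp_jx_j,\qquad \sum_jp_jq_j=0,\qquad q_j\equiv\sin(x_j-\vartheta).$$

No multiple of $2\pi$ intervenes, since $2\tau<\pi$. For the same reason, $q_j$ has the sign of $x_j-\vartheta$.

If all $q_j$ vanish, then $\varphi=0$. Otherwise let $m=\sum_{q_j>0}p_jq_j>0$. For each pair with $q_j>0>q_l$, define a probability distribution and a weight by

$$p^{jl}=\frac{|q_l|\,\delta_{x_j}+q_j\,\delta_{x_l}}{q_j+|q_l|},\qquad w_{jl}=\frac{p_jp_l\,(q_j+|q_l|)}{m}.$$

The original distribution equals $\sum w_{jl}\,p^{jl}$, plus a possible point mass at $\vartheta$. In particular $\sum w_{jl}\le1$.

Under each $p^{jl}$, the mean of $\sin(x-\vartheta)$ is zero and the mean of $e^{ix}$ is a nonzero point of $\Sigma(\tau)$. The argument of the latter is therefore $\vartheta$. Since all the pieces share this argument, their phases combine linearly:

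$$\varphi=\sum_{j,l}w_{jl}\,F(b_{jl},\tau_{jl})\le\sum_{j,l}w_{jl}\,\Phi(\tau_{jl})\le\Phi(\tau). \tag{11}$$

Here $\tau_{jl}=(x_j-x_l)/2\le\tau$, and $(1\pm b_{jl})/2$ are the two probabilities in $p^{jl}$.

Equality in (11) requires that only the energies $\mp1$ be occupied, with probabilities $(1\pm b_\tau)/2$. Then $H$ acts as $H_{b_\tau}$ on the span of $\psi$ and $H\psi$, and under (9) it vanishes on the orthogonal complement. Replacing $H$ by $-H$ reverses the sign of $\varphi$.

### D. Longer times

At $\tau=\pi/2$, two-level systems give phases arbitrarily close to $\pi/2$. Section V A, with $r=1$, shows that $|\varphi|<\pi/2$ for every admissible $H$.

For $\tau>\pi/2$, follow the argument of (3) continuously in time. The result is continuous in $b\in(0,1]$ and vanishes at $b=1$. As $b\to0^+$, it tends to a limit larger than $\pi$ if $\tau\ge3\pi/2$. If $\pi/2<\tau<3\pi/2$, it tends to $\pi$, and $b=0$ gives $z=\cos\tau<0$. Thus every phase in $[0,\pi]$ occurs, and $b\to-b$ supplies the negative ones. We collect these results.

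**Theorem 2.** *For every $n\ge1$ and every initial state $\psi$, the following hold, both under (9) and in the class of admissible hamiltonians.*

1. *If $0<\tau<\pi/2$, then $\max|\varphi|=\Phi(\tau)$. Under (9), the maximizers are exactly the matrices $\pm(H_{b_\tau}\oplus0)$, written in any orthonormal basis whose first vector is $\psi$.*
2. *If $\tau=\pi/2$, then $\sup|\varphi|=\pi/2$, and the supremum is not attained.*
3. *If $\tau>\pi/2$, every phase is attained, so $\max|\varphi|=\pi$.*

By rescaling, a constant hamiltonian that generates a phase $0<|\varphi|<\pi/2$ obeys the tight speed limit

$$\tau\,(E_{\max}-E_{\min})\ge2\,\Phi^{-1}(|\varphi|).$$

**Example 2 (spin coherent states).** Let $\psi$ be the spin-$n/2$ coherent state along $z$, and let the second basis vector be the adjacent $S_z$ eigenstate. As in [1], $n-1$ Majorana stars remain at the north pole. The last one has stereographic coordinate

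$$\zeta_t=\frac{\sqrt{n(1-b_\tau^2)}}{-b_\tau+i\cot t}.$$

It moves on a circle whose axis makes an angle $\arctan\big(\sqrt{n(1-b_\tau^2)}/b_\tau\big)$ with the $z$-axis. This angle tends to the value $\arctan\sqrt{2n}$ of [1] as $\tau\to0$, and to $\pi/2$ as $\tau\to\pi/2$. □

### E. How good is the cubic truncation?

Expanding (1) and (10) gives

$$\Phi(\tau)=\frac{2\tau^3}{9\sqrt3}\Big(1+\frac{\tau^2}{5}+\cdots\Big),\qquad b_\tau=\frac1{\sqrt3}\Big(1-\frac{2\tau^2}{15}+\cdots\Big).$$

The leading terms are the solution of [1]. That hamiltonian, which has $b=1/\sqrt3$, is not exactly optimal for small positive $\tau$, although it loses only $O(\tau^7)$. The loss becomes large near $\pi/2$, where its phase tends to $(1-1/\sqrt3)\pi/2$ while the optimum tends to $\pi/2$.

**Example 3 (time-dependent driving).** An admissible $H(t)$ moves the state with speed at most 1. For $\tau<\pi/2$ the phase is then bounded by the second branch of (8) with $L=\tau$, which is approximately $\tau^2/\pi$ for small $\tau$. The bound is attained by driving the extremal circle with $H(t)=i(|\dot\psi\rangle\langle\psi|-|\psi\rangle\langle\dot\psi|)$, which satisfies (9). Time dependence therefore improves the order of the phase, but it leaves the threshold $\tau=\pi/2$ unchanged. □

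## V. Subspaces and mixed states

### A. The non-abelian brachistophase

Let $P$ project onto a subspace $\mathcal V$ of dimension $r\le n$. Parallel transport along the curve $e^{-itH}\mathcal V$ sends $x\in\mathcal V$ to $e^{-itH}e^{itPHP}x$. The amplitude is now an operator on $\mathcal V$,

$$M=Pe^{-i\tau H}P\,e^{i\tau PHP}.$$

When $M$ is invertible, the open-curve holonomy is the unitary factor $\Gamma$ in $M=\Gamma|M|$ [8]. For admissible $H$ and $\tau<\pi/2$, invertibility is automatic, since the hermitian part of $Pe^{-i\tau H}P$ is at least $\cos\tau$.

The two factors of $M$ need not commute. So $\langle x|M|x\rangle$ is not evidently an average of pure-state amplitudes, and the argument of Sec. IV C does not apply. We use an operator inequality instead.

Fix $0<\tau\le\pi/2$, and write $\Phi=\Phi(\tau)$ and

$$s=\sin\theta,\qquad c=\cos\theta,\qquad \sigma=\frac{\sin\tau}{\tau},$$

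so that $\theta=\Phi+sc$. On $[-\tau,\tau]$ define

$$\begin{aligned}\ell(y)&=\cos\tau-i\sigma y,& R(y)&=e^{i\theta}\big(e^{-iy}-\ell(y)\big),\\ k(y)&=\tfrac43\sigma(\tau+cy),& Q(y)&=\operatorname{Im}\big(e^{i(\Phi+y)}\ell(y)\big).\end{aligned}$$

The function $\ell$ interpolates $e^{-iy}$ linearly at $\pm\tau$, so $R(\pm\tau)=0$. Also $k\ge0$. The Appendix proves the following.

**Lemma.**

(a) *For $|y|<\tau$, we have $\operatorname{Im}R(y)>0$ and $|R(y)|^2\le k(y)\operatorname{Im}R(y)$.*

(b) *For $|y|\le\tau$, we have $Q(y)\ge k(y)\sin^2\frac{y-sc}{2}$, with equality only at $y=sc$.*

Let $X=\tau H$, with spectrum in $[-\tau,\tau]$, and let $A=PXP$, acting on $\mathcal V$. The spectrum of $A$ lies in the same interval. The operator $M$ is unitarily equivalent to

$$\tilde M=e^{iA/2}Pe^{-iX}Pe^{iA/2}.$$

For $x\in\mathcal V$, put

$$Y=\tfrac12(A-sc),\qquad \xi=(\cos Y)x,\qquad \eta=(\sin Y)x .$$

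Since $\ell$ is affine, $P\ell(X)P=\ell(A)$. Therefore

$$\operatorname{Im}\big(e^{i\Phi}\langle x|\tilde M|x\rangle\big)=\langle x|Q(A)|x\rangle+\operatorname{Im}\langle\xi-i\eta|R(X)|\xi+i\eta\rangle. \tag{12}$$

Let $\xi_y$ and $\eta_y$ be the components of $\xi$ and $\eta$ in the eigenspace of $X$ with eigenvalue $y$. For $|y|<\tau$, their contribution to the last term of (12) is

$$\begin{aligned}&\operatorname{Im}R\,\big(\|\xi_y\|^2-\|\eta_y\|^2\big)+2\operatorname{Re}R\,\operatorname{Re}\langle\xi_y|\eta_y\rangle\\&\qquad=\operatorname{Im}R\,\Big\|\xi_y+\frac{\operatorname{Re}R}{\operatorname{Im}R}\,\eta_y\Big\|^2-\frac{|R|^2}{\operatorname{Im}R}\|\eta_y\|^2\;\ge\;-k(y)\|\eta_y\|^2,\end{aligned}$$

by part (a). For $y=\pm\tau$ the contribution is zero, so the same lower bound holds.

Because $k$ is also affine and $\eta\in\mathcal V$, we have $\langle\eta|k(X)|\eta\rangle=\langle\eta|k(A)|\eta\rangle$. What remains involves only functions of $A$, and part (b) gives

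$$\operatorname{Im}\big(e^{i\Phi}\langle x|\tilde M|x\rangle\big)\ge\big\langle x\big|\,Q(A)-k(A)\sin^2Y\,\big|x\big\rangle\ge0. \tag{13}$$

Replacing $H$ by $-H$ replaces $\tilde M$ by $\tilde M^\dagger$. Hence the numerical range of $\tilde M$, and so that of $M$, lies in $\Sigma(\Phi)$.

Suppose that the left side of (13) vanishes for some $x\ne0$. By (b), $Ax=sc\,x$, so $\eta=0$ and $\xi=x$. By (12) and (a), $x$ then has components only at $y=\pm\tau$. It follows that $Pe^{-iX}x=\ell(sc)\,x$. At $\tau=\pi/2$ we have $\ell(sc)=0$, so $M$ is singular. Thus, at $\tau=\pi/2$, an invertible $M$ has its numerical range in the open right half-plane.

We pass to the holonomy by a standard observation [18]. If $\Gamma x=e^{i\phi}x$ with $x\neq0$, then

$$\langle x|M|x\rangle=e^{i\phi}\,\big\langle x\big|\,|M|\,\big|x\big\rangle,$$

so $\phi$ is the argument of a nonzero point in the numerical range of $M$.

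Conversely, suppose that $2r\le n+1$, and let a unitary on $\mathcal V$ have orthonormal eigenvectors $x_j$ and eigenphases $\phi_j$. Choose orthonormal vectors $x_j'\perp\mathcal V$. Let $H$ act as $H_{b_j}$ on the span of $x_j,x_j'$, and as zero elsewhere. This $H$ is admissible, and $M$ is diagonal with entries (3). Each $\phi_j$ can therefore be set independently to any phase that a two-level system reaches. This proves the following.

**Theorem 3.** *Let $H$ be admissible and $0<\tau<\pi/2$. For every subspace, the numerical range of $M$ lies in $\Sigma(\Phi(\tau))$, and every eigenphase $\phi$ of $\Gamma$ satisfies $|\phi|\le\Phi(\tau)$. The bound is attained for every $1\le r\le n$, even under (9).*

*If $2r\le n+1$, the holonomies that admissible hamiltonians generate in time $\tau$ are exactly:*

- *the unitaries with all $|\phi_j|\le\Phi(\tau)$, for $\tau<\pi/2$;*
- *those with all $|\phi_j|<\pi/2$, for $\tau=\pi/2$;*
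- *all of $U(r)$, for $\tau>\pi/2$.*

For attainment under (9), a single block $H_{b_\tau}$ suffices. Non-commutativity thus gives no speed advantage: when $2r\le n+1$, the time needed for a holonomy is set by its largest eigenphase alone.

### B. Mixed states

Let a density matrix $\rho$ evolve under an admissible $H$ for a time $\tau<\pi/2$. Write $z(\chi)$ for the amplitude (2) of a unit vector $\chi$.

The interferometric phase [10,11] is the argument of

$$\sum_mp_m\operatorname{Tr}\big(P_me^{-i\tau H}P_m\,e^{i\tau P_mHP_m}\big),$$

where $\rho=\sum_mp_mP_m$ is the spectral decomposition. Evaluating each trace in an eigenbasis of $P_mHP_m$ shows that this is a convex combination of amplitudes $z(\chi)$.

For the Uhlmann phase [9], let $\tilde H$ be the hermitian operator on the support of $\rho$ that solves

$$\rho\tilde H+\tilde H\rho=2\sqrt\rho\,H\sqrt\rho. \tag{14}$$

Then $w_t=e^{-itH}\sqrt\rho\,e^{it\tilde H}$ satisfies Uhlmann's condition $w^\dagger\dot w=\dot w^\dagger w$, and the phase is $\arg\operatorname{Tr}(w_0^\dagger w_\tau)$.

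Take an orthonormal eigenbasis $\tilde He_j=a_je_j$, and write $\sqrt\rho\,e_j=\sqrt{n_j}\,\chi_j$ with $\|\chi_j\|=1$. Then $n_j>0$ and $\sum n_j=1$. The diagonal entries of (14) say that $a_j=\langle\chi_j|H|\chi_j\rangle$. Consequently,

$$\operatorname{Tr}(w_0^\dagger w_\tau)=\sum_jn_j\,z(\chi_j).$$

By Theorem 2, both quantities are convex combinations of nonzero points of $\Sigma(\Phi(\tau))$, a sector of half-angle less than $\pi/2$. They are therefore nonzero points of that sector. If $2\operatorname{rank}\rho\le n+1$, apply the block construction of Sec. V A to the support of $\rho$, with every $b_j=b_\tau$. Every unit vector in the support then has phase $\Phi(\tau)$. We conclude as follows.

**Theorem 4.** *For admissible $H$ and $0<\tau<\pi/2$, the Uhlmann and interferometric phases of any state are defined and have modulus at most $\Phi(\tau)$. For every state of rank at most $(n+1)/2$, some admissible $H$ attains this value for both phases.*

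## VI. Summary and concluding remarks

The brachistophase problem of [1] has a closed-form solution. Below $\tau=\pi/2$, the optimum is $\Phi(\tau)$, and it is produced by a two-level hamiltonian whose axis depends on $\tau$ through (10). Above $\pi/2$, no phase is out of reach. The same function bounds non-abelian holonomies and mixed-state phases sharply. For general curves, identity (7) shows that holomorphic circles are extremal at given length and bounded curvature.

We have treated the phase modulo $2\pi$, and have not maximized its continuously unwound value for $\tau>\pi/2$. We have also not determined the full set of reachable holonomies when $2r>n+1$ or under the stricter normalization (9), nor the optimum for a prescribed mixed state of rank above $(n+1)/2$. In the last two problems, the upper bounds of Theorems 3 and 4 still apply.

## Appendix: Proof of the Lemma

The function

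$$\Lambda(y)=\frac{1-y\cot y}{y^2}=\sum_{m\ge1}\frac{2\zeta(2m)}{\pi^{2m}}\,y^{2m-2}=\frac13+\frac{y^2}{45}+\cdots$$

increases on $[0,\pi)$. Since $s^2=\tau^2\Lambda(\tau)$ and $\Lambda(\pi/2)=4/\pi^2$,

$$\frac{\tau^2}{3}+\frac{\tau^4}{45}\le s^2<\tau^2. \tag{A1}$$

### Part (a)

Let $|y|<\tau$, $x=y/\tau$ and $d=\cos y-\cos\tau>0$. Cauchy's mean value theorem, applied to $\sin y/y$ and $\cos y$ on $[|y|,\tau]$, gives

$$\sin y-\sigma y=\Lambda(y')\,y\,d\qquad\text{for some }y'\in(|y|,\tau).$$

Put $\mu=\tau\Lambda(y')/s$. Then $\tau/(3s)\le\mu\le s/\tau<1$, and $R=(c+is)\,d\,(1-i\mu sx)$. Hence

$$\operatorname{Im}R=d\,s\,(1-\mu cx)>0,\qquad \frac{|R|^2}{\operatorname{Im}R}=\frac{d\,(1+\mu^2s^2x^2)}{s\,(1-\mu cx)}.$$

We use three elementary estimates:

- $d\le(1-\cos\tau)(1-x^2)$, because $(1-\cos y)/y^2$ decreases on $(0,\tau]$.
- $(1-x^2)(1+\mu^2s^2x^2)\le1-x^2+s^2x^2=(1+cx)(1-cx)$.
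- $(1-cx)/(1-\mu cx)\le(1+c)/(1+\mu c)$, because the left side is nonincreasing in $x$.

Moreover, $s(1+\mu c)\ge\tau(\sqrt3+c)/3$ and $k=\frac43\sin\tau\,(1+cx)$. Together these give

$$\frac{|R|^2}{k\operatorname{Im}R}\le\frac{\tan(\tau/2)}{\tau}\cdot\frac{9(1+c)}{4(\sqrt3+c)}.$$

Next,

$$\frac\tau2\cot\frac\tau2=1-\frac{\tau^2}{4}\Lambda(\tau/2)\ge1-\frac{s^2}{4}=\frac{3+c^2}{4}.$$

The ratio is therefore at most $9(1+c)/[2(3+c^2)(\sqrt3+c)]$. This is less than 1, since

$$2(3+c^2)(\sqrt3+c)-9(1+c)=(6\sqrt3-9)-3c+2\sqrt3c^2+2c^3>1-3c+3c^2>0 .$$

### Part (b)

Put $\delta=y-sc$ and $D=\tau+sc$, so that $-D\le\delta\le\tau-sc$. Note that $D\le\tau+\frac12<2\pi/3$. Using $\cos\tau=\sigma c^2$ and $\Phi+y=\theta+\delta$, we find

$$Q(y)=\sigma\big[s\,\delta\sin\delta+c\,(\sin\delta-\delta\cos\delta)\big].$$

Both sides of (b) thus vanish at $\delta=0$. For $\delta\ne0$,

$$\frac{Q(y)}{\sigma\sin^2(\delta/2)}-\frac{k(y)}{\sigma}=sG(\delta)+c\Big(G'(\delta)+\frac{2\delta}{3}\Big)-\frac43(\tau+sc^2), \tag{A2}$$

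where

$$G(\delta)=2\delta\cot\frac\delta2=4-\delta^2\Lambda(\delta/2)=4-\sum_{m\ge1}g_m\delta^{2m},\qquad g_m=\frac{8\zeta(2m)}{(2\pi)^{2m}}.$$

Here $g_1=1/3$ and $0<g_{m+1}\le g_m/(4\pi^2)$.

We first claim that

$$s\big(G(\delta)-G(D)\big)\ge-c\Big(G'(\delta)+\frac{2\delta}{3}\Big)=c\sum_{m\ge1}(2m+2)\,g_{m+1}\delta^{2m+1}. \tag{A3}$$

For $\delta<0$, the left side is nonnegative and the right side is nonpositive. For $\delta>0$, we have $D-\delta\ge2sc$, and $\delta^2\le\tau^2\le3s^2$ by (A1). Then, term by term,

$$s\,g_m(D^{2m}-\delta^{2m})\ge4m\,s^2c\,g_m\delta^{2m-1}\ge c\,(2m+2)\,g_{m+1}\delta^{2m+1},$$

which proves (A3).

By (A2) and (A3), it remains to show that $\frac34G(D)>\tau/s+c^2$. Since $\Lambda(D/2)\le\Lambda(\pi/3)=9/\pi^2-\sqrt3/\pi<4/11$, we have

$$\tfrac34G(D)\ge3-\tfrac3{11}\big(\tau+\tfrac12\big)^2 .$$

On the other hand, (A1) and $(\tau^2-\frac54)^2\ge0$ give

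$$\frac\tau s+c^2\le\sqrt3+1-\frac{\tau^2}{3}-\frac{\tau^4}{45}\le\sqrt3+1-\frac{7\tau^2}{18}+\frac5{144}.$$

Subtracting,

$$\tfrac34G(D)-\frac\tau s-c^2\ge\Big(2-\sqrt3-\frac3{44}-\frac5{144}\Big)-\frac{3}{11}\tau+\frac{23}{198}\tau^2 .$$

The constant term exceeds $0.165$ and the coefficient of $\tau^2$ exceeds $0.116$. Since $(3/11)^2<0.075<4(0.165)(0.116)$, the quadratic is strictly positive. This completes the proof. □
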